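\documentclass[12pt]{iopart}
\usepackage{amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\sn}{\mathop{\rm sn}\nolimits}
\newcommand{\cn}{\mathop{\rm cn}\nolimits}
\newcommand{\dn}{\mathop{\rm dn}\nolimits}
\newcommand{\sech}{\mathop{\rm sech}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Instability of the exact staggered and unstaggered solutions of the Saturable Discrete Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The saturable Schr\"odinger lattice has exact dn, cn and sech standing waves, staggered or not, which were found by Khare, Rasmussen, Samuelsen and Saxena and reported to be stable in most cases. We prove that all of them are unstable, for every period, amplitude and position. Away from the symmetric positions there is a real eigenvalue. For a broad pulse of inverse width $\beta$ and position $c$ it is asymptotic to $16\pi^3e^{-\pi^2/\beta}|\sin2\pi c|$. The onsite and intersite pulses are spectrally stable for every width, but they are nonlinearly unstable: there are solutions that emerge from them like $1/|t|$.
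\end{abstract}
\maketitle

Arrays of photorefractive waveguides are commonly described by a discrete nonlinear Schr\"odinger equation whose nonlinearity saturates \cite{flei}. Much of the interest in this lattice comes from the mobility of its solitons. The Peierls-Nabarro (PN) barrier, i.e.\ the energy difference between onsite and intersite solitons of equal power, changes sign as the power is raised \cite{had}, and the two solitons exchange stability near its zeros \cite{melvin,vj,alfimov}. At one frequency the stationary equation is integrable and has solutions in closed form that can be centred anywhere on the lattice. Here we determine their stability.

Khare, Rasmussen, Samuelsen and Saxena \cite{k1,k2} obtained these solutions for
\be
i\dot\psi_n+(\psi_{n+1}+\psi_{n-1}-2\psi_n)+\frac{\nu|\psi_n|^2}{1+\mu|\psi_n|^2}\psi_n=0 .
\ee
We take $\mu>0$ and $\gamma=\nu/\mu\ne0$, and put $\psi_n=\mu^{-1/2}u_ne^{-i\omega t}$ with $\omega=2-\gamma$. With $(Tu)_n=u_{n+1}+u_{n-1}$ this gives
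\be\label{eq}
i\dot u=\nabla S(u)=-Tu+\frac{\gamma u}{1+|u|^2},
\ee
where $S=-\frac12\ip{Tu}{u}+\frac\gamma2\sum\ln(1+|u_n|^2)$ and $\ip uv=\re\sum\bar u_nv_n$. The flow conserves $S$ and $Q=\frac12\|u\|^2$, which is proportional to the power. Real stationary solutions obey the McMillan map \cite{mcm}
\be\label{map}
\phi_{n+1}+\phi_{n-1}=\frac{\gamma\phi_n}{1+\phi_n^2}.
\ee
For $\gamma>0$ it is solved by $\phi_n=\Phi(x_n)$, $x_n=(n+c)\beta$, with $c$ arbitrary and
\bea
\Phi=\frac{\sn\beta}{\cn\beta}\,\dn x,\qquad&&\gamma=\frac{2\dn\beta}{\cn^2\beta},\label{sdn}\\
\Phi=\sqrt m\,\frac{\sn\beta}{\dn\beta}\,\cn x,\qquad&&\gamma=\frac{2\cn\beta}{\dn^2\beta},\label{scn}\\
\Phi=\sinh\beta\,\sech x,\qquad&&\gamma=2\cosh\beta .\label{ssech}
\eea
In the first two cases the elliptic functions have parameter $m\in(0,1)$, and $0<\beta<K=K(m)$. The staggered solutions of Ref.~\cite{k2} are the images of these under $u_n\to(-1)^n\bar u_n$. This isometry maps the flow with parameter $\gamma$ to the flow with $-\gamma$, so we may assume $\gamma>0$.

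The solutions (\ref{sdn}) and (\ref{scn}) are periodic when
\be
\beta=2Kp/M,\qquad \gcd(p,M)=1,\qquad 0<2p<M .
\ee
They then lie in the space $X$ of sequences with $u_{n+M}=\epsilon u_n$, where $\epsilon=1$ for dn and $\epsilon=(-1)^p$ for cn. Sums in $X$ run over $M$ sites. Every periodic or antiperiodic ring that carries $\phi$ contains $X$ as an invariant subspace, so instability in $X$ implies instability on all such rings. The dn solutions of Refs.~\cite{k1,k2} have $p=1$. Their cn solutions have $p=1$ if the period is even and $p=2$ if it is odd, except for period 3, which is the staggered image of $p=1$, $M=3$. For the pulse (\ref{ssech}) we put $X=\ell^2(\mathbb Z)$ and $p=1$.

In Refs.~\cite{k1,k2} it was concluded from numerical spectra that the pulse, the cn solutions and a single period of the dn solutions (of length other than 3) are linearly stable. Ref.~\cite{k1} also states that the spectrum does not depend on $c$. Vicencio and Johansson \cite{vj} recognized the pulses as intermediate solutions connecting the onsite and intersite solitons, and described them as marginally stable. They also found numerically that intermediate solutions in bistable regions of the two-dimensional lattice are unstable, and Naether, Vicencio and Stepi\'c \cite{nvs} found the same in one dimension. We know of no proof of stability or instability for (\ref{sdn})--(\ref{ssech}).

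We shall call $\phi$ \emph{unstable} if Eq.~(\ref{eq}) has a solution $u(t)$, not a standing wave, whose distance from the circle $\{e^{i\theta}\phi\}$ tends to zero as $t\to-\infty$. Data arbitrarily close to $\phi$ then evolve, up to a phase, into $u(0)$. This state has a positive distance from the whole family obtained by varying $\theta$ and $c$. Orbital stability therefore fails even if one allows a drift along the family. Since $u(t)\to\bar u(-t)$ is a symmetry, convergence as $t\to+\infty$ serves equally well. We write $z=\partial_c\phi$ and $q(c)=Q(\phi)$. Our results are as follows.

\begin{enumerate}
\item If $2pc$ is not an integer, the linearization about the pulse, or about any periodic dn or cn solution, has an eigenvalue $\lambda>0$, and $\phi$ is unstable. For the pulse, $\pm\lambda$ is the only spectrum off the imaginary axis, and uniformly in $c$
\be\label{rate}
\lambda=16\pi^3e^{-\pi^2/\beta}\,|\sin2\pi c|\,[1+O(\beta^2)],\qquad\beta\to0 .
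\ee

\item The onsite and intersite pulses ($2c$ an integer) have purely imaginary spectrum for every $\beta>0$. They are nevertheless unstable. With $D<0<E$ defined in Eq.~(\ref{DE}), there are solutions
\be\label{alg}
u(t)=e^{i\theta(t)}\left[\phi\pm\frac{2\sqrt{|D|E}}{|q''(c)|}\,\frac zt+O(t^{-2})\right],\qquad t\to-\infty .
\ee

\item If $2pc$ is an integer, every periodic dn solution and every cn solution with $p\le2$ is unstable. For given $p\ge3$ and $M$, the cn solution is unstable except possibly at finitely many values of $m$.
\end{enumerate}

In particular, every dn, cn and sech solution of Refs.~\cite{k1,k2} is unstable. For (i) we use an index argument of the kind introduced by Grillakis and by Jones \cite{gj}. Instability at degenerate standing waves is usually proved with a Lyapunov functional \cite{cp,maeda,ko}, under the assumption that the energy has a single negative direction. That assumption fails for cn solutions with $p\ge2$. For (ii) and (iii) we instead construct solutions from series in $1/t$, an idea developed by Kozlov and Furta \cite{kf}.

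We begin with some identities. Put
\be
\fl g_n=\phi_n\phi_{n+1},\quad \zeta_n=(1+\phi_n^2)(\phi_{n+1}-\phi_{n-1}),\quad J=g_n^2+\phi_n^2+\phi_{n+1}^2-\gamma g_n .
\ee
By Eq.~(\ref{map}), $J$ is independent of $n$ and $\zeta_n=2(1+\phi_n^2)\phi_{n+1}-\gamma\phi_n=\gamma\phi_n-2(1+\phi_n^2)\phi_{n-1}$. It follows that
\bea
\zeta_n^2=\gamma^2\phi_n^2-4(1+\phi_n^2)(\phi_n^2-J),\label{quad}\\
\Omega_n\equiv\phi_{n+1}\zeta_n-\phi_n\zeta_{n+1}=2(g_n^2+J),\label{Om}\\
\phi_n\zeta_n=(1+\phi_n^2)(g_n-g_{n-1}),\qquad g_n+g_{n-1}=\frac{\gamma\phi_n^2}{1+\phi_n^2}.\label{gid}
\eea
For (\ref{sdn})--(\ref{ssech}) the addition theorems \cite{as} show that $\zeta$ is a positive multiple of $z$, and that $J<0$, $J>0$ and $J=0$, respectively. For the pulse $\zeta=(2\sinh\beta/\beta)z$.

Up to sign, Eq.~(\ref{map}) has no other non-constant real solutions. Indeed, the right side of Eq.~(\ref{quad}) is a quadratic in $\phi_n^2$ that equals $-\gamma^2$ at $\phi_n^2=-1$. For a non-constant solution its roots satisfy $w_1>w_2>-1$ and $w_1>0$. According as $w_2$ is positive, negative or zero, we can write $(w_1,w_2)$ as
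\[
(1,\,1-m)\frac{\sn^2\beta}{\cn^2\beta},\qquad(m,\,m-1)\frac{\sn^2\beta}{\dn^2\beta},\qquad(\sinh^2\beta,\,0).
\]
Then $\gamma^2=4(1+w_1)(1+w_2)$ agrees with (\ref{sdn})--(\ref{ssech}). The sign and $c$ can be chosen to match $(\phi_0,\zeta_0)$, which determines the solution. Thus (i)--(iii) concern all non-constant real standing waves of this frequency on rings.

Next we locate the critical points of the power. As a function of $x_0=c\beta$, $q$ is even and elliptic. Its periods are $2K/M$ and $2iK'$, or $\beta$ and $i\pi$ for the pulse. It has one double pole per cell, at the imaginary half-period. Its derivative therefore has exactly three zeros per cell, all simple, at the lattice points and the other two half-periods. For real $c$ this means
\be\label{crit}
q'(c)=\ip z\phi=0\iff 2pc\in\mathbb Z,\qquad\mbox{and then }q''(c)\ne0 .
\ee

Linearizing Eq.~(\ref{eq}) with $u=\phi+a+ib$ gives $\dot a=L_-b$, $\dot b=-L_+a$, where
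\be
L_+=-T+\gamma\frac{1-\phi^2}{(1+\phi^2)^2},\qquad L_-=-T+\frac\gamma{1+\phi^2}.
\ee
These operators act on the real sequences in $X$ and satisfy
\be\label{ker}
L_-\phi=0,\qquad L_+z=0,\qquad L_+\phi=-\frac{2\gamma\phi^3}{(1+\phi^2)^2}.
\ee
We write $L_\pm^{-1}$ for the inverse on the orthogonal complement of the kernel, extended by zero, and define
\be\label{DE}
\fl y=L_+^{-1}\phi,\qquad D=\ip y\phi,\qquad D_1=\ip{L_-^{-1}y}y,\qquad E=\ip{L_-^{-1}z}z .
\ee
If $L$ is one of $L_\pm$ and $w$ is a null vector with no zero entry, summation by parts gives
\be\label{form}
\ip{La}a=\sum w_nw_{n+1}\left(\frac{a_{n+1}}{w_{n+1}}-\frac{a_n}{w_n}\right)^2
\ee
on a ring, and for finitely supported $a$ on $\mathbb Z$.

To remove the phase, write $u=e^{i\theta}v$ with $v$ near $\phi$ and $\im v\perp\phi$. Then $\|v-\phi\|$ is the distance of $u$ from the circle, and
\be\label{slice}
i\dot v=\nabla S(v)+\Lambda v,\qquad\Lambda=\dot\theta=-\frac{\ip{\re\nabla S(v)}\phi}{\ip{\re v}\phi}.
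\ee
This is an analytic vector field with an equilibrium at $\phi$. Its linearization is $\dot a=L_-b$, $\dot b=-\Pi L_+a$, where $\Pi$ projects onto $\phi^\perp$, and the nonzero spectrum is unchanged. To prove instability it suffices to find a non-constant trajectory of (\ref{slice}) that tends to $\phi$. If there is an isolated eigenvalue $\lambda>0$, the unstable manifold theorem provides one.

The signs that we need come from the following summation formula. It applies to the cn and sech solutions, for which $\Omega_n>0$. Let $W$ and $f$ be sequences with $W_n-W_{n-1}=-\zeta_nf_n$. An example is the Wronskian $W_n[a]=a_{n+1}\zeta_n-a_n\zeta_{n+1}$ with $f=L_+a$; note that $\Omega=W[\phi]$. Define
\be\label{en}
r_n=\frac{W_n}{\Omega_n},\qquad e_n=\phi_n\left[(r_n+r_{n-1})f_n-r_nr_{n-1}(L_+\phi)_n\right].
\ee
Suppose first that no $\zeta_n$ vanishes, and let $\eta_n=-\phi_n/\zeta_n$. Then
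\be\label{two}
\frac{W_n^2}{\zeta_n\zeta_{n+1}}=W_nr_n(\eta_n-\eta_{n+1}),\qquad e_n=\eta_n(W_nr_n-W_{n-1}r_{n-1}).
\ee
The first relation follows from Eq.~(\ref{Om}), and the second from
\[
W_nr_n-W_{n-1}r_{n-1}=(r_n+r_{n-1})(W_n-W_{n-1})-r_nr_{n-1}(\Omega_n-\Omega_{n-1}).
\]
We also have $W_n[a]/(\zeta_n\zeta_{n+1})=a_{n+1}/\zeta_{n+1}-a_n/\zeta_n$. On a ring, with $W=W[a]+C$ and $C$ constant, summation by parts now gives
\be\label{ring}
\sum e_n=\sum\frac{W_n^2}{\zeta_n\zeta_{n+1}}=\ip{L_+a}a+C^2\tau_+,\qquad\tau_+=\sum\frac1{\zeta_n\zeta_{n+1}}.
\ee
On $\mathbb Z$, with $W=W[a]$, it gives
\be\label{line}
\sum_{n=n_1+1}^{n_2}\left[a_n(L_+a)_n-e_n\right]=-\left[\frac{W_na_n}{\zeta_n}+\eta_nW_nr_n\right]_{n_1}^{n_2}.
\ee
The $e_n$ are continuous in $c$. Hence $\tau_+$ and the equality of the outer members of (\ref{ring}) extend to all $c$, and (\ref{line}) holds whenever $\zeta_{n_1}\zeta_{n_2}\ne0$.

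We now prove (i) for the periodic solutions. Let $\tau_-=\sum1/g_n$. By Eq.~(\ref{Om}), $\zeta_n/\phi_n-\zeta_{n+1}/\phi_{n+1}=2(g_n+J/g_n)$. Summing, and using Eq.~(\ref{gid}), we get
\be
\tau_-=-\frac\gamma{2J}\sum\frac{\phi_n^2}{1+\phi_n^2}.
\ee
This extends continuously to all $c$, and is positive for dn and negative for cn. For cn, the choice $a=0$, $C=1$ in Eq.~(\ref{ring}) gives
\be
\tau_+=\sum\frac{2\gamma\phi_n^4}{(1+\phi_n^2)^2\,\Omega_n\Omega_{n-1}}>0 .
\ee
For dn, $\tau_+$ is a positive multiple of $\sum1/[h(x_n)h(x_{n+1})]$ with $h=\sn\cn$. This is an elliptic function of $x_0$. Since $h$ is odd about each of its zeros, the poles of adjacent terms cancel, and the sum is constant. On the line $\im x_0=K'$ we have $h(x+iK')=-i\dn x/(m\sn^2x)$, so the terms are negative at a generic point of that line. Hence $\tau_+<0$ for dn.

Let $\det'L$ be the sum of the principal minors of order $M-1$. Since $L$ is singular, this is the product of its other $M-1$ eigenvalues. By Eq.~(\ref{form}), ${\rm diag}(w)\,L\,{\rm diag}(w)$ is the Laplacian of a cycle with weights $w_nw_{n+1}$. The product of these weights is $\epsilon\prod w_n^2$, so the matrix-tree theorem gives
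\be\label{tree}
{\det}'L_+=\epsilon\tau_+\|\zeta\|^2,\qquad{\det}'L_-=\epsilon\tau_-\|\phi\|^2 .
\ee
By continuity this holds for all $c$. Both kernels are therefore one-dimensional, and in all cases
\be\label{Delta}
\Delta\equiv\frac{\det'L_+\,\det'L_-}{\|z\|^2\|\phi\|^2}<0 .
\ee
The eigenvalues of the linearization are the zeros of $\chi(\lambda)=\det(L_+L_-+\lambda^2)$, which is the determinant of the map $(a,b)\mapsto(L_+a+\lambda b,\,L_-b-\lambda a)$. Take the Schur complement of this map on the two kernels, in the basis $z/\|z\|$, $\phi/\|\phi\|$. Its diagonal entries are $O(\lambda^2)$, and its off-diagonal entries are $\pm\lambda q'/(\|z\|\|\phi\|)+O(\lambda^2)$. Thus
\be\label{chi}
\chi(\lambda)=\Delta\,q'(c)^2\lambda^2+O(\lambda^3).
\ee
If $2pc\notin\mathbb Z$, then $\chi$ is negative for small $\lambda>0$ and positive for large $\lambda$. It has a positive zero, as claimed.

For the pulse, $L_\pm$ have essential spectrum $[\gamma-2,\gamma+2]$ with $\gamma>2$. Their kernels are one-dimensional, because the Wronskian of two decaying solutions vanishes. Equation (\ref{form}) shows that $L_-\ge0$. For $c\notin\mathbb Z$ exactly one of the products $z_nz_{n+1}$ is negative, so $L_+$ has at most one negative eigenvalue. By continuity this holds for all $c$, and there is exactly one since $\ip{L_+\phi}\phi<0$. If $q'\ne0$, the vector $a=\Pi z$ satisfies
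\[
\ip{L_+a}a=q'^2\,\ip{L_+\phi}\phi/\|\phi\|^4<0 .
\]
The self-adjoint operator $L_-^{1/2}L_+L_-^{1/2}$ has the same nonzero spectrum as $L_-L_+$. It therefore has exactly one negative eigenvalue,
\be\label{ray}
-\lambda^2=\min_{0\ne a\perp\phi}\frac{\ip{L_+a}a}{\ip{L_-^{-1}a}a},
\ee
and the rest of its spectrum is non-negative.

We shall use the standard consequence of the Vakhitov-Kolokolov condition $D<0$ \cite{vk}. Any $w\perp z$ can then be written as $w=\ip w\phi\,y/D+\tilde w$ with $\tilde w\perp z,\phi$, and
\be\label{split}
\ip{L_+w}w=\ip w\phi^2/D+\ip{L_+\tilde w}{\tilde w}.
\ee
The last form is positive definite, because $y$ accounts for the only negative direction.

To derive Eq.~(\ref{rate}), let $\beta\to0$ with $0\le c<1$. The operators $\beta^{-2}L_+$ and $\beta^{-2}L_-$ are the discretizations on $\beta\mathbb Z$ of $-\partial_x^2+1-6\sech^2x$ and $-\partial_x^2+1-2\sech^2x$, up to $O(\beta)$ in norm. For bounded, uniformly continuous potentials such discretizations converge in the norm resolvent sense \cite{nt}. Zero is a simple isolated eigenvalue of both limits, so $\|L_\pm^{-1}\|=O(\beta^{-2})$. From Eq.~(\ref{map}),
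\be
L_+\partial_\beta\phi=-\frac{2\sinh\beta\;\phi}{1+\phi^2},\qquad L_-(n\phi)=-\frac{\zeta}{1+\phi^2}.
\ee
The telescoping sums $\sum\ln(1+\phi_n^2)=2\beta$ and $\sum g_n=2\sinh\beta$ then give
\[
\fl\left\langle L_+^{-1}\frac\phi{1+\phi^2},\frac\phi{1+\phi^2}\right\rangle=-\frac1{2\sinh\beta},\qquad
\left\langle L_-^{-1}\frac z{1+\phi^2},\frac z{1+\phi^2}\right\rangle=\frac{\beta^2}{2\sinh\beta}.
\]
Since $\phi_n^2=O(\beta^2)$, $\|\phi\|^2=O(\beta)$ and $\|z\|^2=O(\beta^3)$, we obtain
\be\label{DEas}
D=-\frac1{2\beta}[1+O(\beta^2)],\qquad E=\frac\beta2[1+O(\beta^2)].
\ee
Poisson summation gives
\be
q(c)=\frac{\sinh^2\beta}\beta\left[1+\sum_{j\ge1}\frac{2\pi^2j/\beta}{\sinh(\pi^2j/\beta)}\cos2\pi jc\right],
\ee
so that $q'=-8\pi^3e^{-\pi^2/\beta}\sin2\pi c\,[1+O(\beta^2)]$.

Let $\rho=c_1\beta^2$, with $c_1>0$ small and fixed. On $z^\perp$ the operator $L_+-\rho$ still has one negative eigenvalue, and its analogue of $D$ is $D+O(\rho\beta^{-3})<0$. Hence the last term of (\ref{split}) is at least $\rho\|\tilde w\|^2$. In Eq.~(\ref{ray}) write $a=\alpha z+w$ with $w\perp z$, so that $\ip w\phi=-\alpha q'$. The numerator is at least $\alpha^2q'^2/D$, with equality for $\tilde w=0$. Whenever it is negative, $\|w\|$ is bounded by $|\alpha q'|$ times a fixed power of $1/\beta$. The denominator is then $\alpha^2E$ up to an exponentially small relative error. Hence $\lambda^2=q'^2/(|D|E)$ to the same accuracy, and Eq.~(\ref{DEas}) yields (\ref{rate}). This completes the proof of (i).

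From now on $2pc$ is an integer. Let $\phi^s$ denote the solution with $c$ replaced by $c+s$. Choose an integer $j$ for which $n_0=jM/p-2c$ is an integer, so that $x_{n_0-n}=2jK-x_n$. For the pulse take $j=0$ and $n_0=-2c$. Define $(\varrho u)_n=u_{n_0-n}$, with an extra factor $(-1)^j$ for cn. The reflection $\varrho$ is a symmetry of Eq.~(\ref{eq}) on $X$, and $\varrho\phi^s=\phi^{-s}$. In particular $\phi$ and $y$ are even under $\varrho$, $z$ is odd, and $L_+y=\phi$.

We first show that $D<0$ for the pulse, and for the cn solutions with $p=2$ and $2c\in\mathbb Z$. In the latter case $M\ge5$ is odd, and the ring consists of the two humps $|x|<K$ and $|x-2K|<K$. The sites of each hump are symmetric about its centre, and no site is a zero of cn. On the two bonds that join the humps, $g_n$ takes the same value $g_*<0$. For the pulse there is one hump, and we put $g_*=0$.

The sequence $\phi_n\zeta_n$ is odd about the centre of each hump. Hence $W_n-W_{n-1}=-\zeta_n\phi_n$ has a solution that vanishes on both joining bonds, or at both infinities for the pulse. By Eq.~(\ref{gid}), for a bond $(j,j+1)$ in the right half of a hump,
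\[
-W_j=\sum_{i>j}(1+\phi_i^2)(g_{i-1}-g_i),
\]
where $i$ runs over the remaining sites of that hump. The terms are positive and $\phi_i^2$ decreases with $i$. Using the symmetry for the left half, we have at every site $n$
\be\label{Wb}
0\le-W_j\le(1+\phi_n^2)(g_j-g_*),\qquad j=n-1,\,n .
\ee
For the pulse the upper bound is strict.

For cn we claim that $g|g_*|<J$ for every value $g>0$ of $g_n$. The definition of $J$ gives $J\ge|g_*|(|g_*|+2+\gamma)$ and $J\ge g(g+2-\gamma)$. If $g|g_*|\ge J$, the first inequality gives $g\ge|g_*|+2+\gamma$. The second then gives $J\ge g(|g_*|+4)>J$, a contradiction.

Put $R_j=-W_j/\Omega_j\ge0$. In both cases Eqs.~(\ref{Om}) and (\ref{Wb}) now give $2g_jR_j<1+\phi_n^2$ for $j=n-1,n$. With $f=\phi$, Eqs.~(\ref{gid}), (\ref{ker}) and (\ref{en}) yield
\be
e_n=-\phi_n^2\left[R_{n-1}\left(1-\frac{2g_nR_n}{1+\phi_n^2}\right)+R_n\left(1-\frac{2g_{n-1}R_{n-1}}{1+\phi_n^2}\right)\right]\le0 .
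\ee
The inequality is strict next to any bond inside a hump. On the ring $W=W[y]+C$ for some $C$, so Eq.~(\ref{ring}) gives $D=\sum e_n-C^2\tau_+<0$. For the pulse $W=W[y]$, and we let $n_1\to-\infty$, $n_2\to\infty$ in Eq.~(\ref{line}). The terms $W_ny_n/\zeta_n$ tend to zero, because $W_n=O(e^{-2\beta|n|})$. The other boundary terms contribute negatively, because $\eta_n$ has the sign of $x_n$ and $W_nr_n\ge0$. Thus $D\le\sum e_n<0$ for every $\beta$.

We next show that, in all the cases claimed in (ii) and (iii),
\be\label{nd}
D\ne0\quad\mbox{or}\quad D_1\ne0 .
\ee
If $D=0$, then $y$ is a nonzero even vector orthogonal to $\phi$. It is then enough to know that $L_-\ge0$ on even vectors. The remaining cases are these.

\begin{itemize}
\item For dn, $L_-\ge0$ by Eq.~(\ref{form}).

\item For cn with $p=1$ and generic $c$, exactly one $g_n$ is negative, so $L_-$ has at most one negative eigenvalue. Since $\det'L_->0$ by Eq.~(\ref{tree}), it has none. By continuity $L_-\ge0$ for all $c$.

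\item For cn with $p=2$ and $2c\notin\mathbb Z$, the integer $j$ in the definition of $\varrho$ is odd. The $\varrho$-even vectors then change sign under reflection about $x=\pm K$. On them $L_-$ reduces to a tridiagonal matrix on the sites $|x_n|<K$, with off-diagonal entries $-1$ and the positive null vector $\phi$. It is therefore non-negative.

\item For cn with $p\ge3$, $D$ is analytic on $0<m<1$. It is also algebraic in $m$, since the values of the Jacobi functions at rational multiples of $K$ are. As $m\to0$, $L_+$ tends to $-T+2\cos(\pi p/M)$, whose even kernel is spanned by the limit of $\hat\phi=\phi/\|\phi\|$. By Eq.~(\ref{ker}), $L_+\hat\phi=O(m)$ and $\ip{L_+\hat\phi}{\hat\phi}$ is negative of exact order $m$. Hence $\|\phi\|^2/D=\ip{L_+\hat\phi}{\hat\phi}+O(m^2)<0$ for small $m$, and $D$ has only finitely many zeros.
\end{itemize}

We now construct a solution of Eq.~(\ref{slice}) as a formal series in $1/t$. Treat $s$, $\Lambda$ and their time derivatives as independent variables, and give order $j+1$ to a $j$th derivative. Put
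\be
v=\phi^s+a+ib,\quad a\perp z,\quad b\perp\phi,\qquad{\cal E}=\nabla S(v)+\Lambda v-i\dot v .
\ee
We require $\re{\cal E}$ to be a multiple of $z$ and $\im{\cal E}$ a multiple of $\phi$. At each order this means inverting $L_+$ on $z^\perp$ and $L_-$ on $\phi^\perp$. It therefore determines $a$ and $b$ uniquely as formal power series in these variables. Two scalar equations remain,
\be
G\equiv\ip{\re{\cal E}}z=0,\qquad F\equiv Q(v)-Q(\phi)=0 .
\ee
They imply ${\cal E}=0$. Indeed, $\ip{\cal E}{iv}=-\dot F$, and when $G=0$ the left side is the coefficient of $\phi$ in $\im{\cal E}$ times $\ip\phi{\re v}\ne0$.

By uniqueness, the reflection $\varrho$ makes $G$ odd and $F$ even in $s$. Time reversal shows that each of their monomials contains an even number of time derivatives. For constant $s$ and $\Lambda=0$ we have $a=b=0$, $G=0$ and $F=\kappa s^2+\cdots$, where $\kappa=q''(c)/2\ne0$ by (\ref{crit}). For constant $s$ and $\Lambda$, the function $S(v)+\Lambda Q(v)$ has $\Lambda$-derivative $Q(v)$ and $s$-derivative $G\,\ip z{\partial_sv}/\|z\|^2$. Equating its mixed derivatives shows that the coefficient of $s\Lambda$ in $G$ is $2\kappa$. The linear parts of $G$ and $F$ are $B(\partial_t)s$ and $A(\partial_t)\Lambda$. They are found from $\re{\cal E}\simeq L_+a+\Lambda\phi+\dot b$ and $\im{\cal E}\simeq L_-b-\dot sz-\dot a$, which give
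\be
B(\lambda)=E\lambda^2+O(\lambda^4),\qquad A(\lambda)=-D+D_1\lambda^2+O(\lambda^4).
\ee
Let $B_0\lambda^{2k}$ and $A_0\lambda^{2l}$ be their first nonzero terms. Then $k\ge1$, and $l\le1$ by (\ref{nd}). Thus
\be\label{GF}
\fl G=B_0\,\partial_t^{2k}s+2\kappa s\Lambda+\cdots,\qquad F=A_0\,\partial_t^{2l}\Lambda+\kappa s^2+\kappa_1\Lambda^2+\cdots
\ee
for some constant $\kappa_1$.

For the pulse $k=1$, $l=0$ and $A_0B_0=-DE>0$. On a ring, the linear equations just solved are the ones eliminated in the Schur complement used for Eq.~(\ref{chi}), with the perturbation $b=\theta\phi$ corresponding to $\Lambda=\lambda\theta$. The reflection now makes this complement diagonal, with entries $B(\lambda)/\|z\|^2$ and $-\lambda^2A(\lambda)/\|\phi\|^2$. Hence
\be
\chi(\lambda)=-\Delta\,\lambda^2A(\lambda)B(\lambda)\,[1+o(1)],\qquad\lambda\to0 .
\ee
In particular $B\not\equiv0$, so $k$ is finite. If $A_0B_0<0$, then (\ref{Delta}) shows that $\chi$ has a positive zero, and $\phi$ is unstable. We may therefore assume $A_0B_0>0$.

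If $l=1$ and $\kappa_1\ne0$, take $s=0$, which solves $G=0$, and $\Lambda=\sum_{j\ge0}\Lambda_jt^{-2-2j}$. The leading terms of $F$ give $\Lambda_0=-6A_0/\kappa_1$. At each later order $\Lambda_j$ appears with the coefficient $A_0[(2j+2)(2j+3)-12]\ne0$, so the series exists.

Otherwise put $d=k+l$ and take
\be
s=\sum_{j\ge0}s_jt^{-d-2j},\qquad\Lambda=\sum_{j\ge0}\Lambda_jt^{-2k-2j}.
\ee
The two displayed terms of $G$ are of order $t^{-d-2k}$, and the first two of $F$ are of order $t^{-2d}$. All other monomials are smaller by a positive even power of $1/t$. To check this, note that a nonlinear monomial of $G$ without $\Lambda$ has at least three factors $s$ and two derivatives, so it is $O(t^{-3d-2})$. A nonlinear monomial of $F$ without $s$ is $O(t^{-4k})$, and is $O(t^{-4k-2})$ when $\kappa_1=0$. The remaining monomials are obtained from displayed ones by adding factors or derivatives.

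With $(x)_n=x(x+1)\cdots(x+n-1)$, the leading equations give
\be\label{lead}
\Lambda_0=-\frac{B_0\,(d)_{2k}}{2\kappa},\qquad s_0^2=\frac{A_0B_0\,(d)_{2k}\,(2k)_{2l}}{2\kappa^2}>0 .
\ee
For $j\ge1$ the pair $(s_j/s_0,\Lambda_j/\Lambda_0)$ satisfies a linear system whose determinant is a nonzero multiple of $\Theta(2j)-2$, where
\be
\Theta(x)=\left[\frac{(d+x)_{2k}}{(d)_{2k}}-1\right]\frac{(2k+x)_{2l}}{(2k)_{2l}}.
\ee
This function is strictly increasing for $x>0$, and $\Theta(1)=(2k/d)(d/k)=2$. All the determinants are therefore nonzero. In every case we have obtained a real, non-constant formal solution of Eq.~(\ref{slice}) with constant term $\phi$.

It remains to pass to a true solution. On a ring we use the following theorem of Le Gal and Sanz S\'anchez \cite[Theorem 1]{ls}. Let $\xi$ be a $C^\infty$ vector field near a point of $\mathbb R^n$, and let $\Gamma$ be a formal power series curve through that point. If the formal series $\xi\circ\Gamma$ is parallel to $\Gamma'$ and not identically zero, then $\xi$ has a trajectory asymptotic to $\Gamma$. Our series, with $1/t$ as parameter, is such a curve for the field (\ref{slice}). We thus obtain a non-constant trajectory that tends to $\phi$ in one direction of time. This proves (iii).

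For the pulse the phase space is infinite-dimensional, and we argue directly. Use the local coordinates $v=\phi^s+w$, where $w=a+ib$ with $a\perp z$ and $b\perp\phi$. Every $\phi^s$ is an equilibrium, so Eq.~(\ref{slice}) becomes
\be\label{chart}
\dot s=h_1(s,w),\qquad\dot w={\cal A}w+h_2(s,w),
\ee
with $h_1(s,0)=0$, $h_2(s,0)=0$ and $\partial_wh_2(0,0)=0$. Here $\cal A$ is the linearization of (\ref{slice}) taken modulo $z$. Its flow conserves both $\ip a\phi$ and $\ip{L_+a}a+\ip{L_-b}b$, and hence also
\be
\|w\|_*^2=\ip{L_+a}a+\frac2{|D|}\ip a\phi^2+\ip{L_-b}b .
\ee
By $D<0$ and Eq.~(\ref{split}), this norm is equivalent to the $\ell^2$ norm. Thus $e^{t\cal A}$ is a group of isometries, and the spectrum is purely imaginary.

The formal solution has $s=O(t^{-1})$. It has $w=O(t^{-2})$, since each monomial of $w$ contains $\Lambda$ or a derivative of $s$. Truncate it so that it satisfies Eq.~(\ref{chart}) up to $O(t^{-N-1})$, with $N\ge5$. Look for a correction $(\delta s,\delta w)$ in the unit ball of the norm
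\[
\sup_{t\ge t_0}t^{N-2}\left(|\delta s|+t\|\delta w\|_*\right).
\]
For $t_0$ large, the corrected functions obey $|s|\le C/t$ and $\|w\|_*\le C/t^2$, with $C$ independent of $N$. In that region
\[
\fl|\partial_sh_1|+\|\partial_sh_2\|\le C't^{-2},\qquad\|\partial_wh_1\|\le C',\qquad\|\partial_wh_2\|\le C't^{-1},
\]
with $C'$ also independent of $N$. Integrate the equations for the correction from $t=\infty$, using Duhamel's formula with $e^{t\cal A}$ for $\delta w$. The resulting map has Lipschitz constant at most $C''/(N-2)$, and it sends zero to an element of norm $O(1/t_0)$. Choosing first $N$ and then $t_0$ large makes it a contraction of the unit ball. Its fixed point is a solution with $s=s_0/t+O(t^{-3})$ and $w=O(t^{-2})$. By Eq.~(\ref{lead}), $s_0^2=|D|E/\kappa^2$, and both signs of $s_0$ occur. Time reversal gives Eq.~(\ref{alg}) and completes the proof of (ii).

These results bear on the earlier conclusions in two ways. First, Eq.~(\ref{chi}) shows that off the symmetric positions $L_+L_-$ has only one zero eigenvalue, where Ref.~\cite{k1} counted two. For a broad pulse the second one is $-\lambda^2$, of order $e^{-2\pi^2/\beta}$, and is easily mistaken for zero. Second, Ref.~\cite{k2} inferred a zero PN barrier from the constancy of $S$ along the pulse family. The constancy is correct, but the power varies along the family. It is this variation, through $q'$ and $q''$, that causes the instability.

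In conclusion, we have proved that all the exact dn, cn and sech solutions of Refs.~\cite{k1,k2}, staggered or not, are unstable. The instability is exponential at every non-symmetric position. For the onsite and intersite pulses it is purely nonlinear, and we have found its rate. The result extends to every non-constant real standing wave of the same frequency on a ring, with one possible exception that we have not resolved: symmetric cn solutions with $p\ge3$ for which $D$ and $D_1$ vanish together. The short period solutions of Ref.~\cite{k2}, which exist over a range of frequencies, have not been treated as a class.

\begin{thebibliography}{20}
\bibitem{flei} J.~W. Fleischer, T. Carmon, M. Segev, N.~K. Efremidis and D.~N. Christodoulides, Phys. Rev. Lett. {\bf 90}, 023902 (2003).
\bibitem{had} Lj. Had\v zievski, A. Maluckov, M. Stepi\'c and D. Kip, Phys. Rev. Lett. {\bf 93}, 033901 (2004).
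\bibitem{melvin} T.~R.~O. Melvin, A.~R. Champneys, P.~G. Kevrekidis and J. Cuevas, Phys. Rev. Lett. {\bf 97}, 124101 (2006).
\bibitem{vj} R.~A. Vicencio and M. Johansson, Phys. Rev. E {\bf 73}, 046602 (2006); arXiv:nlin/0511003.
\bibitem{alfimov} G.~L. Alfimov, A.~S. Korobeinikov, C.~J. Lustri and D.~E. Pelinovsky, {\it Standing lattice solitons in the discrete NLS equation with saturation}, arXiv:1809.10828.
\bibitem{k1} A. Khare, K.~\O. Rasmussen, M.~R. Samuelsen and A. Saxena, J. Phys. A {\bf 38}, 807 (2005); arXiv:nlin/0409057.
\bibitem{k2} A. Khare, K.~\O. Rasmussen, M.~R. Samuelsen and A. Saxena, {\it Staggered and short period solutions of the saturable discrete nonlinear Schr\"odinger equation}, arXiv:1008.4594.
\bibitem{mcm} E.~M. McMillan, in {\it Topics in Modern Physics: A Tribute to E.~U. Condon} (Colorado Associated University Press, Boulder, 1971), p.~219.
\bibitem{nvs} U. Naether, R.~A. Vicencio and M. Stepi\'c, {\it Mobility of high-power solitons in saturable nonlinear photonic lattices}, arXiv:1101.5354.
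\bibitem{gj} M. Grillakis, Commun. Pure Appl. Math. {\bf 41}, 747 (1988); C.~K.~R.~T. Jones, Ergod. Theory Dyn. Syst. {\bf 8}$^*$, 119 (1988).
\bibitem{cp} A. Comech and D. Pelinovsky, Commun. Pure Appl. Math. {\bf 56}, 1565 (2003).
\bibitem{maeda} M. Maeda, {\it Stability of bound states of Hamiltonian PDEs in the degenerate cases}, arXiv:1107.3629.
\bibitem{ko} S. Kawahara and M. Ohta, {\it Instability of standing waves for a system of nonlinear Schr\"odinger equations in a degenerate case}, arXiv:1602.01201.
\bibitem{kf} V.~V. Kozlov and S.~D. Furta, {\it Asymptotic Solutions of Strongly Nonlinear Systems of Differential Equations} (Springer, Berlin, 2013).
\bibitem{as} M. Abramowitz and I.~A. Stegun (eds), {\it Handbook of Mathematical Functions} (U.S. GPO, Washington, 1964), chapter 16.
\bibitem{vk} N.~G. Vakhitov and A.~A. Kolokolov, Radiophys. Quantum Electron. {\bf 16}, 783 (1973).
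\bibitem{nt} S. Nakamura and Y. Tadano, {\it On a continuum limit of discrete Schr\"odinger operators on square lattice}, arXiv:1903.10656.
\bibitem{ls} O. Le Gal and F. Sanz S\'anchez, {\it Trajectories of vector fields asymptotic to formal invariant curves}, arXiv:2311.06821.
\end{thebibliography}
\end{document}
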